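\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[eigenvalues bounded away from zero]{Planar maps with eigenvalues bounded away from zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $C^1$ map of the plane whose derivative has eigenvalues bounded away from zero is a diffeomorphism onto the plane or a half-plane. This proves Kantor's 1970 conjecture that the strip in Efimov's homeomorphism theorem never occurs.
\end{abstract}
\maketitle

\section{Introduction}

Denote points of $\R^2$ by $z = (x,\,y)$, and for a map $g = (g_1,\,g_2)$ let
$$\curl g := \partial_x g_2 - \partial_y g_1.$$
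Our main result is:

\begin{thm}\label{Main}
Let $f: \R^2 \rightarrow \R^2$ be $C^1$, and let $a > 0$. If at every point all complex eigenvalues of $Df$ have modulus at least $a$, then $f$ is a diffeomorphism onto $\R^2$ or onto an open half-plane.
\end{thm}

A rotation of the target turns this into the following statement.

\begin{thm}\label{Main2}
If $g: \R^2 \rightarrow \R^2$ is $C^1$ and for some constant $a > 0$ it satisfies
\begin{equation}\label{Efimov}
|\det Dg| \geq a\,|\curl g| + a^2,
\end{equation}
then $g$ is a diffeomorphism onto $\R^2$ or onto an open half-plane. In particular, if $u \in C^2(\R^2)$ and $\det D^2u \leq -a^2$, then every directional derivative of $u$ is unbounded.
\end{thm}

\noindent To see this, put $f = (-g_2,\,g_1)$, so that $\det Df = \det Dg$ and $\tr Df = -\curl g$. An eigenvalue $\mu$ of $Df$ satisfies $\det Df = \mu \tr Df - \mu^2$, so (\ref{Efimov}) forces $|\mu| \geq a$.

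\begin{rem}\label{HalfPlane}
Both alternatives occur. Linear maps give the plane, and Kantor \cite{K} found that
$$g = \left(\arsinh(xe^y),\, \sqrt{x^2 + e^{-2y}}\right)$$
has $\curl g = 0$ and $\det Dg = -1$, and maps onto the upper half-plane.
\end{rem}

The constant $a$ cannot be replaced by any function that decays at infinity, however slowly:

\begin{thm}\label{Sharp}
For any positive continuous function $\alpha$ on $\R^2$ that tends to zero at infinity, there exists $u \in C^{\infty}(\R^2)$ such that $\det D^2u \leq -\alpha^2$ and $\nabla u$ is a diffeomorphism onto the strip $\R \times (-1,\,1)$.
\end{thm}

Condition (\ref{Efimov}) comes from Efimov's work on the non-existence of complete surfaces in $\R^3$ with curvature bounded above by a negative constant. Using the method that he developed for that problem, Efimov proved in \cite{E} that a map with negative Jacobian that satisfies (\ref{Efimov}) is a homeomorphism onto the plane, a half-plane, or a strip. Kantor \cite{K} gave the example in Remark \ref{HalfPlane}, ruled out the strip for gradient maps with constant Jacobian, and conjectured that the strip is always impossible. Geisberg \cite{G} confirmed this for gradient maps in two more cases: when the Jacobian is a polynomial, and when $\sqrt{-\det Dg}$ is convex outside a disk. Without a bound on the Jacobian the strip does occur, and it appears in Perelman's list \cite{P} of the convex images of orientation-reversing gradient diffeomorphisms. Kantor's conjecture is recorded as open in Alexandrov's survey \cite{A1}, on which our account of this history is based (see also \cite{A2}). Theorem \ref{Main2} proves it, for either sign of the Jacobian.

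The passage between (\ref{Efimov}) and a condition on eigenvalues is due to Alexandrov and Dairbekov (see \cite{A1}). It brings out a comparison with Hadamard's theorem, which says that a $C^1$ map is a diffeomorphism of $\R^n$ when the norm of $(Df)^{-1}$ is bounded. Theorem \ref{Main} describes the possible images in the plane when the norm is replaced by the spectral radius.

\begin{rem}
Alexandrov conjectured that in every dimension $n \geq 2$, a bound on the spectral radius of $(Df)^{-1}$ makes $f$ injective with convex image (\cite[Conjecture 1]{A1}). Theorem \ref{Main} is a sharper form of the case $n = 2$. For $n \geq 3$ the convexity assertion is false. Conjugating the map $(-g_2,\,g_1)$ from Remark \ref{HalfPlane} by a rotation gives a map $(p,\,q)$ onto the upper half-plane whose derivative has eigenvalues $\pm 1$. The derivative of
$$(z,\,\zeta) \mapsto \left(p(z),\, q(z) - |\zeta|^2,\, \zeta\right), \quad \zeta \in \R^{n-2},$$
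is block triangular with the same eigenvalues, and the image is not convex. We do not address injectivity for $n \geq 3$, which is the subject of a conjecture of Chamberland \cite{CM}.
\end{rem}

Section \ref{Preliminaries} derives a two-point property of $f$ from a known injectivity theorem. Theorem \ref{Main} is proved in Section \ref{Proof}, and Theorem \ref{Sharp} in Section \ref{Example}. Our convexity argument resembles one in Mooney's paper \cite{M} on homogeneous functions with nowhere vanishing Hessian determinant. There, a point at which a hyperplane touches the gradient image can only come from the normal direction to that hyperplane, and this forces convexity. Here the contact happens at infinity: as $f(z)$ approaches the boundary of the image, the direction of $z$ is tied to a supporting line (for $f = (-u_y,\,u_x)$, it is normal to the corresponding supporting line of the gradient image of $u$). Comparing this constraint with the lower bound on the Jacobian removes every convex set except the plane and the half-planes.

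\section{Preliminaries}\label{Preliminaries}

We use the following injectivity criterion.

\begin{thm}[{\bf Cobo-Gutierrez-Llibre}, \cite{CGL}]\label{Injective}
Let $F: \R^2 \rightarrow \R^2$ be $C^1$. If for some $\epsilon > 0$ no eigenvalue of $DF(z)$, $z \in \R^2$, lies in the real interval $(-\epsilon,\,\epsilon)$, then $F$ is injective.
\end{thm}

Let $f$ be as in Theorem \ref{Main}, and let
$$\Omega := f(\R^2).$$
By Theorem \ref{Injective} and the inverse function theorem, $\Omega$ is open and connected, and $f$ is a diffeomorphism onto $\Omega$. Since $|\det Df| \geq a^2$, we have
\begin{equation}\label{Area}
|f(E)| \geq a^2|E|
\end{equation}
for every measurable set $E$.

We get more by applying Theorem \ref{Injective} to a whole family of maps. Adding multiples of the identity is a familiar device, both in the literature on planar injectivity and in Minty's work on monotone maps \cite{Mi}. Write
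$$v \wedge w := v_1w_2 - v_2w_1.$$

\begin{lem}\label{TwoPoint}
If $z \neq z'$ and $(z' - z) \wedge (f(z') - f(z)) = 0$, then
$$f(z') - f(z) = s(z' - z) \quad \text{with } |s| \geq a.$$
\end{lem}

\begin{proof}
The identity holds for some $s \in \R$, and it says that $F(z) := f(z) - sz$ is not injective. If $|s| < a$, then all eigenvalues of $DF$ have modulus at least $a - |s| > 0$, which contradicts Theorem \ref{Injective}.
\end{proof}

Finally, call a boundary point of a convex domain {\it regular} if the supporting line at that point is unique. A closed convex set in $\R^2$ with nonempty interior is the intersection of its supporting half-planes at regular points (\cite[Theorem 18.8]{R}). Thus a convex domain other than the plane, a half-plane or a strip has two regular boundary points whose supporting lines are not parallel.

\section{Proof of Theorem \ref{Main}}\label{Proof}

The first two steps below recover Efimov's three alternatives, now for both signs of the Jacobian, and the third excludes the strip. Convexity of the image has also been studied through level curves (see \cite{GC}), and we do not claim it as new.

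\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
{\it Step 1: supporting lines.} Let $w \in \partial \Omega$, and let $z_k$ be a sequence with $f(z_k) \rightarrow w$. Since $w \notin \Omega$, we have $|z_k| \rightarrow \infty$. We claim that
\begin{equation}\label{Support}
\frac{z_k}{|z_k|} \rightarrow \tau \quad \Rightarrow \quad \Omega \text{ lies strictly on one side of the line } w + \R\tau.
\end{equation}
Fix $R > 0$. For $k$ large we have $|f(z_k) - f(z)| < a|z_k - z|$ for all $z \in B_R$. By Lemma \ref{TwoPoint}, the continuous function
$$z \mapsto \frac{z_k - z}{|z_k|} \wedge (f(z_k) - f(z))$$
then has no zero in $B_R$. Its limit $\tau \wedge (w - f(z))$ therefore does not change sign in $B_R$, and since $R$ is arbitrary, it does not change sign in $\R^2$. It cannot vanish, because $f$ is an open map. This proves (\ref{Support}).

Passing to subsequences, we find for each $w \in \partial\Omega$ an open half-plane that contains $\Omega$ and not $w$. The intersection of these half-planes is a convex set that contains $\Omega$ and misses $\partial\Omega$, so by connectedness it equals $\Omega$. Hence $\Omega$ is convex.

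\vspace{2mm}

{\it Step 2: $\Omega$ is the plane, a half-plane or a strip.} If not, there are regular points $w_1,\,w_2 \in \partial\Omega$ whose supporting lines $L_1,\,L_2$ are not parallel. By the uniqueness of these lines, $w_2 \notin L_1$ and $w_1 \notin L_2$, and no supporting line contains both points. The open segment $\sigma$ from $w_1$ to $w_2$ thus lies in $\Omega$. One of the two pieces into which $\sigma$ cuts $\Omega$ is contained in the triangle bounded by $\sigma$, $L_1$ and $L_2$. Call this piece $T$, and let
$$U := f^{-1}(T), \quad \gamma := f^{-1}(\sigma) = \partial U.$$
By (\ref{Area}), the set $U$ has finite area.

Along the end of $\gamma$ on which $f$ tends to $w_i$ we have $|z| \rightarrow \infty$, and by (\ref{Support}) every limit point of $z/|z|$ is parallel to $L_i$. There are only two such unit vectors, so by continuity $z/|z|$ converges along this end to one of them, say $\tau_i$. In particular $\tau_1 \neq \tau_2$. Choose closed sectors $C_1,\,C_2$ that meet only at the origin and contain $\tau_1,\,\tau_2$ in their respective interiors, and take $R$ so large that
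$$\gamma \subset B_R \cup C_1 \cup C_2.$$
The complement of $\overline{B_R} \cup C_1 \cup C_2$ consists of two truncated sectors. Each is connected, has infinite area, and does not meet $\partial U$. To reach a contradiction, it is enough to show that one of them meets $U$.

Let $m$ be the midpoint of $\sigma$, and let $\Gamma := \partial T \backslash \sigma$, which is a compact arc in $\partial\Omega$ from $w_1$ to $w_2$. For $\lambda \in (0,\,1)$ the arc
$$\Gamma_{\lambda} := m + \lambda(\Gamma - m)$$
lies in $T \cup \sigma$ and has its endpoints on $\sigma$. When $\lambda$ is close to $1$, it avoids the compact subset $f(\overline{B_R})$ of $\Omega$, and the preimages of its endpoints lie in $C_1$ and $C_2$. Hence $f^{-1}(\Gamma_{\lambda})$ is a path in $U \cup \gamma$ that goes from $C_1$ to $C_2$ outside $\overline{B_R}$. It must enter one of the truncated sectors, and it does so at a point of $U$.

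\vspace{2mm}

{\it Step 3: $\Omega$ is not a strip.} Suppose that it is. The hypothesis is preserved when we conjugate $f$ by a rotation or add a constant to it, so we may assume that
$$f = (p,\,q), \quad |q| \leq b$$
for some $b > 0$. Consider pairs $z = (x,\,y)$, $z' = (x',\,y')$ with
\begin{equation}\label{Pairs}
y' - y > \frac{2b}{a}.
\end{equation}
For such a pair, $f(z') - f(z) = s(z' - z)$ would give
$$|s| = \frac{|q(z') - q(z)|}{y' - y} < a.$$
By Lemma \ref{TwoPoint}, the quantity $(z' - z) \wedge (f(z') - f(z))$ therefore never vanishes on the set (\ref{Pairs}). This set is a half-space in $\R^4$, so the quantity has a fixed sign there. Replacing $f$ by $-f$ if necessary, we may assume that the sign is negative. Then
$$(y' - y)(p(z') - p(z)) > (x' - x)(q(z') - q(z)) \geq -2b\,|x' - x|,$$
that is,
\begin{equation}\label{Monotone}
p(z') - p(z) > -2b\,\frac{|x' - x|}{y' - y}
\end{equation}
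for all pairs satisfying (\ref{Pairs}).

Now fix $Y > 2b/a$, and let $z = (x,\,y)$ with $0 \leq y \leq 1$. Applying (\ref{Monotone}) to the pair $z,\,(0,\,1+Y)$ and to the pair $(0,\,-Y),\,z$ we obtain
$$p(0,\,-Y) - \frac{2b}{Y}|x| < p(z) < p(0,\,1+Y) + \frac{2b}{Y}|x|.$$
Thus $f$ maps $[0,\,R] \times [0,\,1]$ into a rectangle of height $2b$ and width $C_Y + 4bR/Y$, where $C_Y$ does not depend on $R$. From (\ref{Area}) we get
$$a^2R \leq 2b\,C_Y + \frac{8b^2}{Y}R.$$
Letting $R \rightarrow \infty$ gives $a^2 \leq 8b^2/Y$, which is false for $Y$ large.
\end{proof}

\begin{rem}
When $\det Df < 0$, the maps $f(z) - sz$ with $|s| < a$ satisfy Efimov's hypotheses after a rotation of the target, with a smaller constant. In that case Lemma \ref{TwoPoint} also follows from \cite{E}, so Kantor's conjecture needs only Efimov's theorem and Step 3.
\end{rem}

\section{Proof of Theorem \ref{Sharp}}\label{Example}

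We start from the function $y\tanh x$. Its Hessian determinant is sufficiently negative except on a set that is bounded over each bounded range of $x$. We correct it on this set by adding a little convexity in $y$ and a great deal of concavity in $x$.

\begin{proof}[{\bf Proof of Theorem \ref{Sharp}}]
Let $\theta(x) := \tanh x$. For $k \in \mathbb{Z}$ put
$$I_k := [k-1,\,k+1], \quad m_k := \min_{I_k} \theta' > 0,$$
and let $\{\beta_k\}$ be a smooth partition of unity on $\R$ with $\beta_k$ supported in the interior of $I_k$. Choose $Y_k > 0$ such that
\begin{equation}\label{Yk}
\alpha < \frac{m_k}{2} \quad \text{on } I_k \times \{|y| \geq Y_k\}.
\end{equation}
Let $H_k$ be a smooth convex function on $\R$ with $H_k'' > 0$ on $[-Y_k,\,Y_k]$ and $H_k'' = 0$ for $|y| \geq Y_k + 1$. Since $H_k'$ is bounded, we can pick $\epsilon_k > 0$ with
$$\epsilon_k\left(\sup \beta_k + \sup|\beta_k'|\right)\sup|H_k'| \leq \frac{m_k}{4}.$$
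Define
$$h(x,\,y) := \sum_{k} \epsilon_k\,\beta_k(x)H_k(y).$$
Each $x$ lies in the support of at most two of the $\beta_k$, so
\begin{equation}\label{hBounds}
|h_y| \leq \frac{\theta'}{2}, \quad |h_{xy}| \leq \frac{\theta'}{2}, \quad h_{yy} \geq 0.
\end{equation}

Consider the closed sets
$$E := \bigcup_k I_k \times [-Y_k - 1,\,Y_k + 1], \quad E_0 := \left\{\alpha(x,\,y) \geq \frac{\theta'(x)}{2}\right\}.$$
Outside $E$ we have $h_{yy} = 0$. If $(x,\,y) \in E_0$ and $\beta_k(x) > 0$, then $|y| < Y_k$ by (\ref{Yk}). Hence $E_0 \subset E$, and $h_{yy} > 0$ on $E_0$. The parts of $E$ and $E_0$ that lie over a compact interval in $x$ are compact. We can therefore choose a smooth function $\varphi(x)$ such that
$$\varphi'' \geq y\theta'' + h_{xx} \quad \text{on } E, \qquad \varphi'' \geq y\theta'' + h_{xx} + \frac{\alpha^2}{h_{yy}} \quad \text{on } E_0.$$
Let
$$u(x,\,y) := y\,\theta(x) + h(x,\,y) - \varphi(x).$$
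Then $u_{xx}u_{yy} \leq 0$ everywhere, and $u_{xx}u_{yy} \leq -\alpha^2$ on $E_0$. By (\ref{hBounds}) we also have $u_{xy} \geq \theta'/2$ everywhere, which exceeds $\alpha$ outside $E_0$. It follows that $\det D^2u \leq -\alpha^2$ in $\R^2$.

It remains to identify the image of $\nabla u$. By (\ref{hBounds}), the function $u_y = \theta + h_y$ is strictly increasing in $x$, and tends to $\pm 1$ as $x \rightarrow \pm\infty$, uniformly in $y$. Thus $|u_y| < 1$, and for each $c \in (-1,\,1)$ the set $\{u_y = c\}$ is the graph $\{x = \xi(y)\}$ of a bounded smooth function on $\R$. Along this graph,
$$\frac{d}{dy}\,u_x(\xi(y),\,y) = u_{xy} - \frac{u_{xx}u_{yy}}{u_{xy}} \geq \frac{\theta'(\xi(y))}{2},$$
and the right side is bounded below by a positive constant. So $u_x$ maps each of these level sets bijectively onto $\R$. The local diffeomorphism $\nabla u$ is thus a bijection onto $\R \times (-1,\,1)$.
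\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} Alexandrov, V. On a differential test of homeomorphism, found by N.~V.~Efimov (in Russian). arXiv:1010.3637.

\bibitem{A2} Alexandrov, V. Around Efimov's differential test for homeomorphism. arXiv:2006.15322.

\bibitem{CM} Chamberland, M.; Meisters, G. A mountain pass to the Jacobian conjecture. {\it Canad. Math. Bull.} {\bf 41} (1998), 442--451.

\bibitem{CGL} Cobo, M.; Gutierrez, C.; Llibre, J. On the injectivity of $C^1$ maps of the real plane. {\it Canad. J. Math.} {\bf 54} (2002), 1187--1201.

\bibitem{E} Efimov, N. V. Differential criteria for homeomorphism of certain mappings with application to the theory of surfaces. {\it Mat. Sb.} {\bf 76} (1968), 499--512.

\bibitem{G} Geisberg, S. P. On the properties of the normal mapping generated by the equation $rt - s^2 = -f^2(x,y)$. {\it Mat. Sb.} {\bf 82} (1970).

\bibitem{GC} Gutierrez, C.; Chau, N. V. A remark on an eigenvalue condition for the global injectivity of differentiable maps of $\R^2$. {\it Discrete Contin. Dyn. Syst.} {\bf 17} (2007), 397--402.

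\bibitem{K} Kantor, B. E. On the normal image of a complete surface of negative curvature. {\it Mat. Sb.} {\bf 82} (1970).

\bibitem{Mi} Minty, G. J. On the maximal domain of a ``monotone'' function. {\it Michigan Math. J.} {\bf 8} (1961), 135--137.

\bibitem{M} Mooney, C. Homogeneous functions with nowhere vanishing Hessian determinant. arXiv:2201.01260.

\bibitem{P} Perelman, G. Ya. {\it Saddle surfaces in Euclidean spaces} (in Russian). Dissertation, Leningrad, 1990.

\bibitem{R} Rockafellar, R. T. {\it Convex Analysis}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
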